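# Exact sublattice magnetisation of the mixed-spin Ising model on the Union Jack lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper takes the exact calculation of the centre-spin magnetisation on the Union Jack lattice beyond the free-fermion case. We allow a centre spin of any size, four independent couplings to its neighbours and a four-spin interaction. Wherever this model maps to the zero-field eight-vertex model, we express the centre-spin magnetisation as an explicit multiple of the corner-spin magnetisation, in every ordered phase. The main step is a new exact formula for the three-spin correlation of the eight-vertex model. We prove it in the whole ordered regime, without the analyticity assumptions of the usual methods.

## I. Introduction

Spontaneous magnetisations are known exactly for only a few Ising models with competing interactions. One of them is defined on the Union Jack lattice, a square lattice of spins $\sigma$ with an extra spin $\tau$ at the centre of each face.

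Vaks, Larkin and Ovchinnikov [1] found that the spin-1/2 model is re-entrant. Its sublattice magnetisations were calculated by Wu and Lin [2,3] and by Choy and Baxter [4]. Mellor and Hibberd [5] tested the formulae of [2,3] against simulations, proposed corrections, and suggested that the mixed-spin models be examined next. The difficult quantity is $\langle\tau\rangle$, because it involves correlations of three $\sigma$ spins. These are known for free-fermion models [3,6].

A larger centre spin destroys the free-fermion property. Lipowski and Horiguchi [7] and Strečka and co-workers [8,9] observed that the model can still be solved on a coexistence surface, where it becomes Baxter's zero-field eight-vertex model [10]. There $\langle\sigma\rangle$ is given by the Barber–Baxter formula [11]. Correlations of eight-vertex arrows, which are even in the spins, have been obtained from difference equations and free fields [12,13]. To our knowledge the three-spin correlation, and with it $\langle\tau\rangle$, has remained unknown.

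In this paper we calculate both. Section II defines the model and its phases. In Section III we state and prove the formulae, and then apply them to isotropic and anisotropic systems. Section IV describes what remains open.

## II. The Union Jack Lattice

Label the corner spins of a face $\sigma_1,\dots,\sigma_4=\pm1$, anticlockwise from the lower left. The centre spin takes finitely many values, not all zero, with weights $p(\tau)=p(-\tau)>0$. For spin $S$ in a crystal field, $p(\tau)=e^{\beta D\tau^2}$. Each face has the Boltzmann factor

$$
p(\tau)\exp\Big[\tfrac K2(\sigma_1\sigma_2+\sigma_3\sigma_4)+\tfrac{K'}2(\sigma_1\sigma_4+\sigma_2\sigma_3)+Q\sigma_1\sigma_2\sigma_3\sigma_4+\tau\sum_iK_i\sigma_i\Big].\tag{1}
$$

The couplings are real and include the inverse temperature. The model of [2–5] has $\tau=\pm1$ and $Q=0$.

Put $f(h)=\sum_\tau p(\tau)e^{h\tau}$ and $g=f'/f$. Summing over $\tau$ gives eight weights, numbered as in [2]:

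$$
\begin{aligned}
\omega_1&=\omega({+}{+}{+}{+})=e^{Q+K+K'}f(h_1),&\omega_5&=\omega({+}{-}{+}{+})=e^{-Q}f(h_5),\\
\omega_2&=\omega({+}{-}{+}{-})=e^{Q-K-K'}f(h_2),&\omega_6&=\omega({+}{+}{+}{-})=e^{-Q}f(h_6),\\
\omega_3&=\omega({+}{-}{-}{+})=e^{Q-K+K'}f(h_3),&\omega_7&=\omega({+}{+}{-}{+})=e^{-Q}f(h_7),\\
\omega_4&=\omega({+}{+}{-}{-})=e^{Q+K-K'}f(h_4),&\omega_8&=\omega({-}{+}{+}{+})=e^{-Q}f(h_8).
\end{aligned}\tag{2}
$$

Here $h_j$ is the value of $\sum_iK_i\sigma_i$ in the configuration shown.

Let $\tau_\pm=\tau\pm\tau'$. Then $f(x+y)f(x-y)=\sum p(\tau)p(\tau')\cosh(x\tau_+)\cosh(y\tau_-)$, so for $Q=0$,

$$
\omega_1\omega_2+\omega_3\omega_4-\omega_5\omega_6-\omega_7\omega_8
=4\sum_{\tau,\tau'}p(\tau)p(\tau')\sinh(K_1\tau_+)\sinh(K_3\tau_+)\sinh(K_2\tau_-)\sinh(K_4\tau_-).\tag{3}
$$

Every non-zero term has the sign of $K_1K_2K_3K_4$. The free-fermion condition is that (3) vanishes. It therefore fails whenever all $K_i\ne0$ and $|\tau|$ takes more than one value.

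We impose instead the zero-field conditions $\omega_1=\omega_2$ and $\omega_3=\omega_4$, that is,

$$
e^{2(K+K')}=\frac{f(h_2)}{f(h_1)},\qquad e^{2(K-K')}=\frac{f(h_3)}{f(h_4)}.\tag{4}
$$

These fix $K$ and $K'$, and leave $K_1,\dots,K_4$, $Q$ and $p$ arbitrary.

A factor $\exp[x(\sigma_1\sigma_2-\sigma_3\sigma_4)+x'(\sigma_1\sigma_4-\sigma_2\sigma_3)]$ cancels between adjacent faces. We use it to make $\omega_5=\omega_6$ and $\omega_7=\omega_8$. The face weight is then a function $W(\sigma_1\sigma_3,\sigma_2\sigma_4)$, with

$$
W(+,+)=\omega_1,\quad W(+,-)=\sqrt{\omega_5\omega_6},\quad W(-,+)=\sqrt{\omega_7\omega_8},\quad W(-,-)=\omega_3.\tag{5}
$$

This is the zero-field eight-vertex model in spin form.

### A. Classification of phases

The ordered regimes are those in which one weight $W(\alpha,\alpha')$ exceeds the sum of the other three [10]. There are then four spin patterns $\eta$ with $\eta_1\eta_3=\alpha$ and $\eta_2\eta_4=\alpha'$ on every face. They are:

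i) ferromagnetic or antiferromagnetic when $\alpha=\alpha'=1$;

ii) metamagnetic, with alternating rows or columns, when $\alpha=\alpha'=-1$;

iii) diagonal stripes of period four when $\alpha\ne\alpha'$.

The substitution $\sigma\to\eta\sigma$ turns the chosen pattern into the all-plus one. It replaces the four weights in (5), in order, by

$$
c=W(\alpha,\alpha'),\quad a=W(\alpha,-\alpha'),\quad b=W(-\alpha,\alpha'),\quad d=W(-\alpha,-\alpha'),
$$

with $c>a+b+d$. Up to a common factor, any such positive weights can be written [10, Ch. 10] as

$$
a=\operatorname{snh}(\lambda-u),\quad b=\operatorname{snh}u,\quad c=\operatorname{snh}\lambda,\quad d=kabc,\qquad 0<u<\lambda<I'.\tag{6}
$$

Here $0<k<1$ and $\operatorname{snh}u=-i\operatorname{sn}(iu,k)$. The quantities $I$ and $I'$ are the complete elliptic integrals of the first kind with moduli $k$ and $\sqrt{1-k^2}$.

To select a phase we take a cylinder with $L$ columns, $4\mid L$, and $2L^2+1$ rows of faces. The top and bottom spins are fixed to $\eta$, and averages refer to a face in the middle row. By translation and half-turn symmetry, $M_L=\eta_i\langle\sigma_i\rangle$ is the same at all four corners.

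The accepted value of the bulk magnetisation is

$$
M=\prod_{n\ge1}\frac{1-e^{-(2n-1)\pi\lambda/I}}{1+e^{-(2n-1)\pi\lambda/I}}.\tag{7}
$$

It was conjectured in [11] and derived with corner transfer matrices in [10, Ch. 13]. Our proofs do not use it.

## III. Results

Define

$$
t(z)=1-2\sum_{n\ge1}\Phi_n\left(1-\frac{\cosh(n\pi z/I)}{\cosh(n\pi\lambda/I)}\right),\qquad
\Phi_n=\frac{\pi\operatorname{snh}\lambda}{I\operatorname{snh}'\lambda}\,\frac{\sinh[n\pi(I'-\lambda)/I]}{\sinh(n\pi I'/I)},\tag{8}
$$

where $\operatorname{snh}'$ is the derivative of $\operatorname{snh}$. The series converges for $|\mathrm{Re}\,z|<2\lambda$. Below, $r<1$ denotes a constant that is independent of $L$ and may increase from line to line.

**Theorem 1.** *For all positive weights with $c>a+b+d$, the eight-vertex model with plus boundary spins satisfies*

$$
\begin{aligned}
\langle\sigma_4\sigma_1\sigma_2\rangle=\langle\sigma_2\sigma_3\sigma_4\rangle&=t(u)\,M_L+O(r^L),\\
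\langle\sigma_1\sigma_2\sigma_3\rangle=\langle\sigma_3\sigma_4\sigma_1\rangle&=t(\lambda-u)\,M_L+O(r^L).
\end{aligned}\tag{9}
$$

**Theorem 2.** *Suppose that the model (1) satisfies (4) and lies in an ordered regime, with boundary pattern $\eta$. Put $t=t(u)$ and $\tilde t=t(\lambda-u)$. Let $g_j=g(h_j)$, evaluated with each $K_i$ replaced by $\eta_iK_i$. Then*

$$
\boxed{\;\langle\tau\rangle=\frac{M_L}{4}\Big[(1+t)(g_1+g_2)+(1-t)(g_5+g_6)+(1+\tilde t)(g_1-g_2)+(1-\tilde t)(g_7+g_8)\Big]+O(r^L).\;}\tag{10}
$$

In particular, (9) and (10) hold exactly in every limiting state as $L\to\infty$.

*Proof of Theorem 2 from Theorem 1.* Given the corner spins, the mean of $\tau$ is $g(\sum_iK_i\sigma_i)$, which is odd. Let $\rho(s)$ be the probability that $\eta_i\sigma_i=s_i$ at the four corners. Expanding $\rho$ in products of spins and using (9) gives

$$
\rho(s)-\rho(-s)=\frac{M_L}8\big[(s_1+s_3)(1+ts_2s_4)+(s_2+s_4)(1+\tilde ts_1s_3)\big]+O(r^L).
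$$

Multiply by $g(\sum_i\eta_iK_is_i)$ and sum over the eight configurations in (2). ∎

To prove Theorem 1 we derive two functional equations for the three-spin correlation. The approach comes from the inversion relations of Stroganov [14] and Pearce [15], from the classification of eigenvalues by their zeros [16], and from the difference equations of [12]. We prove the estimates that it needs. The first is an instance of what Kretschmann and Werner [17] call forgetfulness. Related estimates in the Hilbert–Schmidt norm appear in [18]. All matrix norms below are operator norms.

### A. Face operators

Replace $u$ in (6) by a complex variable $z$. On a chain of spins numbered $0,1,2,\dots$, let $Z_j$ measure spin $j$ and let $X_j$ flip it. Adding a face is described by the symmetric matrix

$$
U_j(z)=\tfrac12(1+Z_{j-1}Z_{j+1})(c+bX_j)+\tfrac12(1-Z_{j-1}Z_{j+1})(a+dX_j).
$$

It has period $4iI$, and $U_j(0)=c$. It obeys the star-triangle and inversion relations [10, Chs. 10 and 13]

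$$
U_j(w)U_{j+1}(v)U_j(v-w)=U_{j+1}(v-w)U_j(v)U_{j+1}(w),\tag{11}
$$

$$
U_j(v)U_j(-v)=\varphi(v),\qquad\varphi(v)=c^2-\operatorname{snh}^2v.\tag{12}
$$

For imaginary $v$ we have $\varphi(v)>0$, and $U_j(v)/\sqrt{\varphi(v)}$ is unitary.

By the *low-temperature path* we mean decreasing $k$ to zero with $\lambda/I'$ fixed. In this limit $k\sim4e^{-\pi I'/2I}$. The product formula for sn gives $\operatorname{snh}z=(1+o(1))\sinh(\pi z/2I)$, uniformly for $|\mathrm{Re}\,z|\le\lambda$. Hence, uniformly for $0\le\mathrm{Re}\,z\le\lambda/2$,

$$
a/c=e^{-\pi z/2I}+o(1),\qquad b/c\to0,\qquad d/c\to0.\tag{13}
$$

**Lemma 1.** *Let $S_n(v)=U_n(v)\cdots U_1(v)$. There are $\varepsilon>0$, $C$ and $r<1$ such that, for $|\mathrm{Re}\,v|\le\varepsilon$,*

$$
\big\|\,[S_n(v)^{-1}PS_n(v),\,G]\,\big\|\le Cr^n\|P\|\,\|G\|
$$

*whenever $P$ acts on spins $n,n+1$ and $G$ acts on spins $0,1,2$. For imaginary $v$, one choice of $C$ and $r$ serves for the whole low-temperature path.*

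*Proof.* Let $\mathcal A_j$ be the algebra generated by $Z_j$ and all operators on spins beyond $j$. Average over conjugation by $Z_j$ and by the Pauli matrices on spins before $j$. This defines a projection $E_j$ of norm one onto $\mathcal A_j$. Note that $U_i$ lies in $\mathcal A_{i-1}$ and commutes with $\mathcal A_j$ for $j>i$. Define

$$
\delta_n(v)=\sup\big\|(1-E_1)\big(S_n(v)^{-1}PS_n(v)\big)\big\|,
$$

where the supremum is over all chain lengths and all $P\in\mathcal A_n$ with $\|P\|\le1$.

Conjugation by $U_{n+m}\cdots U_{n+1}$ sends an element of the unit ball of $\mathcal A_{n+m}$ to a sum of two terms. One lies in $\mathcal A_{n+1}$ and commutes with $S_n$. The other lies in $\mathcal A_n$ and has norm at most $\delta_m$. Thus

$$
\delta_{n+m}\le\delta_n\delta_m.\tag{14}
$$

Since $U_1(0)$ is a scalar, there is $\theta_0>0$ with $\delta_1(v)<1$ for $|v|\le\theta_0$. For these $v$ we have $\delta_n(v)\to0$.

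Now let $v$ and $w$ be imaginary, with $|v-w|\le\theta_0$, and suppose that $\delta_m(w)\to0$. We show that the same holds at $v$. Write $(i,j)_z=U_j(z)\cdots U_i(z)$, let $\ell=nm$, and put

$$
V=(1,\ell)_w\cdots(n,n+\ell-1)_w,\qquad V'=(2,\ell+1)_w\cdots(n+1,n+\ell)_w.
$$

Repeated use of (11) gives

$$
(\ell+1,\ell+n)_{v-w}\,(1,\ell)_v\,V'=V\,(n+1,n+\ell)_v\,(1,n)_{v-w}.\tag{15}
$$

Indeed, both sides reverse the order of three groups of lines: one line of rapidity $v$, then $n$ of rapidity $w$, then $\ell$ of rapidity $0$. Each pair of lines from different groups crosses exactly once.

Conjugate an operator $P\in\mathcal A_{n+\ell}$, $\|P\|\le1$, by the left side of (15). All these conjugations are isometries.

- The first factor brings $P$ within $\delta_n(v-w)$ of the unit ball of $\mathcal A_{\ell+1}$.
- The second factor commutes with that algebra.
- Each of the $n$ factors of $V'$ takes the unit ball of the current algebra $\mathcal A_j$ to within $\delta_m(w)$ of the unit ball of $\mathcal A_{j-m+1}$. Here the $U_i$ with $i>j$ preserve $\mathcal A_j$, the next $m$ give the error $\delta_m(w)$, and the rest commute with $\mathcal A_{j-m+1}$.

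The result is within $\delta_n(v-w)+n\delta_m(w)$ of $\mathcal A_{n+1}$.

On the right side of (15), $V$ commutes with $P$ and $(1,n)_{v-w}$ commutes with $\mathcal A_{n+1}$. The middle factor is a translate of $S_\ell(v)$. Since $\|1-E_{n+1}\|\le2$, we obtain

$$
\delta_{nm}(v)\le2\delta_n(v-w)+2n\delta_m(w).
$$

Choosing first $n$ and then $m$ large makes this less than one. By (14), $\delta_n(v)\to0$. Steps of length $\theta_0$ now reach every imaginary $v$.

Each $\delta_n$ is continuous and periodic. By compactness and (14), $\delta_n(v)\le Cr^n$ in some strip $|\mathrm{Re}\,v|\le\varepsilon$. Conjugation by $U_n\cdots U_3$ therefore brings the operator $P$ of the lemma within $Cr^{n-2}\|P\|$ of $\mathcal A_3$. That algebra commutes with $U_2$, $U_1$ and $G$, which proves the bound.

For uniformity, put $v=2iI\theta/\pi$. By (13), $U_j/c$ extends continuously to $k=0$. The limit is unitary, obeys (11) and equals $1$ at $\theta=0$, so the same argument applies to it. Compactness in $(k,\theta)$ completes the proof. ∎

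We take $\varepsilon<\min(\lambda/2,\,I'-\lambda)$, and small enough that $\log\varphi$ is analytic for $|\mathrm{Re}\,v|\le\varepsilon$.

### B. The transfer matrix

Let $T(z)$ be the transfer matrix from a periodic row $s=(s_0,\dots,s_{L-1})$ to the row $s'$ above it. By (11), the matrices $T(z)$ commute [10].

The substitution $z\to\lambda-z$ exchanges $a$ and $b$. Thus transposition and left-right reflection both send $T(z)$ to $T(\lambda-z)$. The matrix $T(0)/c^L$ is the cyclic shift. A row contains an even number of faces of weight $a$ or $b$, so $T$ has period $2iI$.

Let $G$ be a symmetric operator on spins $0,1,2$ that commutes with $Z_0$ and $Z_2$. Replacing the first face operator $U_1$ by $U_1G$ gives the modified transfer matrix

$$
T^G(z)_{s',s}=\langle s',s'_0,s_0|\,S_L(z)G\,|s'_0,s,s_0\rangle,\tag{16}
$$

written on a chain of $L+2$ spins. For $G=1$ this is $T(z)$. For imaginary $v$, unitarity gives $\|T^G(v)\|\le4\|G\|\varphi(v)^{L/2}$.

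**Lemma 2.** *For $|\mathrm{Re}\,v|\le\varepsilon$,*

$$
T(\lambda+v)T(v)=\varphi(v)^L\,[1+O(r^L)],\tag{17}
$$

$$
T(-v)^{\mathsf T}T^G(v)-T^G(-v)^{\mathsf T}T(v)=\varphi(v)^L\,O(r^L).\tag{18}
$$

*For imaginary $v$, (17) is uniform along the low-temperature path.*

*Proof.* By (12), $S_L(-v)^{\mathsf T}=\varphi(v)^LS_L(v)^{-1}$. Summing over the intermediate row, whose first spin we call $x$, gives

$$
\big[T^{G'}(-v)^{\mathsf T}T^G(v)\big]_{s'',s}
=\varphi(v)^L\sum_{x=\pm1}\langle x,s'',s''_0|\,G'Y_xG\,|x,s,s_0\rangle.
$$

Here $Y_x=S_L(v)^{-1}P_xS_L(v)$, and $P_x=|x,s_0''\rangle\langle x,s_0|$ acts on the last two spins. For each of the eight choices of $(x,s_0,s_0'')$, the summand is a submatrix of $G'Y_xG$. Lemma 1 therefore gives (18).

Now take $G=G'=1$. By Lemma 1 we may replace $Y_x$, with error $O(r^L)$, by its average over Pauli conjugations on spins $0$ and $1$. This average is the identity on spin $1$, which forces $s_0''=s_0$. It is also the identity on spin $0$, so $x$ now enters only through $P_x$. The sum $\sum_xP_x$ is the projection onto $Z_{L+1}=s_0$, and it commutes with $S_L$. What remains is $\delta_{s'',s}$, which proves (17). ∎

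Expand $\log\varphi(v)=\sum_{n\in\mathbb Z}\phi_ne^{n\pi v/I}$, where $\phi_n=\phi_{-n}$ is real, and set

$$
\log\kappa(z)=\sum_{n\in\mathbb Z}\frac{\phi_n\,e^{n\pi z/I}}{1+e^{n\pi\lambda/I}}.
$$

This is analytic for $-\varepsilon\le\mathrm{Re}\,z\le\lambda+\varepsilon$, and

$$
\kappa(v)\kappa(-v)=\varphi(v),\qquad\kappa(\lambda-z)=\kappa(z),\qquad\kappa(0)=c.
$$

Let $\Sigma$ be the strip $0\le\mathrm{Re}\,z\le\lambda$, and let $e_+$ be the basis vector of the all-plus row.

**Lemma 3.** *For large $L$ there is a real unit vector $\Psi$, invariant under shifts and reflection, such that*

$$
T(z)\Psi=\kappa(z)^L\,[\Psi+O(r^L)]\quad\text{uniformly in }\Sigma.\tag{19}
$$

*For $z=u$ and $z=\lambda-u$, the vector $T(z)^{L^2}e_+$ is a positive multiple of $\Psi+O(r^L)$, and $\|T(z)\|=O(\kappa(z)^L)$.*

*Proof.* Since $T(z)^\dagger=T(\lambda-\bar z)$, the commuting family has a common orthonormal eigenbasis. For an eigenvalue $\Lambda(z)$, put $F=\Lambda/\kappa^L$. Then

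$$
F(\lambda-\bar z)=\overline{F(z)},\qquad F(v)F(\lambda+v)=1+O(r^L)\quad(|\mathrm{Re}\,v|\le\varepsilon).\tag{20}
$$

So $|F|=1+O(r^L)$ on both edges of $\Sigma$, and $F$ has no zero within $\varepsilon$ of either edge. Modulo its period, $\Sigma$ is a compact annulus.

*Eigenvalues without zeros.* If $F$ has no zero in $\Sigma$, the maximum principle for $F$ and $1/F$ gives $\log|F|=O(r^L)$ in $\Sigma$. By (20), this bound extends a distance $\varepsilon$ beyond each edge. The gradient estimate for harmonic functions then gives

$$
F(z)=F(0)+O(r^L)\quad\text{in }\Sigma.\tag{21}
$$

*Eigenvalues with zeros.* If $F(z_0)=0$ with $z_0\in\Sigma$, then $\log|F(z)|\le O(r^L)-\mathcal G(z,z_0)$, where $\mathcal G$ is the positive Green function of the annulus. The point $z_0$ is confined to a fixed compact subset of the interior. Hence, for large $L$,

$$
|F(u)|,\ |F(\lambda-u)|\le\gamma<1,\tag{22}
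$$

with $\gamma$ independent of $L$ and of the eigenvalue. The norm bound in the lemma follows from these two cases.

*The Perron eigenvalue has no zeros.* Let $\psi$ be the positive unit eigenvector of $T(\lambda/2)$. Its eigenvalue is simple, so $\psi$ is a common eigenvector, is shift invariant, and depends continuously on $k$.

Fix $L$ so large that the error in (17) is below $1/2$ for imaginary $v$ along the whole low-temperature path. Then $\Lambda(z)=\psi^{\mathsf T}T(z)\psi$ never vanishes on the edges of $\Sigma$. By the argument principle, its number of zeros per period is constant along the path.

Let $k\to0$ at this fixed $L$. By (13) and the bound $\Lambda(\lambda/2)\ge c^L$, the vector $\psi$ concentrates on the four rows with $s_j=s_{j+2}$ for all $j$. For $0\le\mathrm{Re}\,z\le\lambda/2$, the matrix $T(z)/c^L$ is bounded, and it acts on those four rows as the shift, up to $o(1)$. Thus $\Lambda(z)/c^L\to1$ uniformly there. The first relation in (20) covers the other half of $\Sigma$. The number of zeros is therefore zero.

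*Construction of $\Psi$.* Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors whose eigenvalues have no zero in $\Sigma$. It commutes with shifts, reflection and complex conjugation. The eigenvalue equation for $\psi$ gives

$$
\|\Pi e_+\|\ge\psi^{\mathsf T}e_+\ge\left(\frac{w_{\min}}{2w_{\max}}\right)^L,
$$

where $w_{\min}$ and $w_{\max}$ are the smallest and largest weights at $z=\lambda/2$.

Put $\Psi=\Pi e_+/\|\Pi e_+\|$. It has the stated symmetries. Its components are shift invariant and so have $F(0)=1$, and (21) gives (19). Finally, for $z=u$ or $\lambda-u$, (21) and (22) give

$$
T(z)^{L^2}e_+=\kappa(z)^{L^3}\|\Pi e_+\|\,\big[\Psi+O(L^2r^L)+O(\gamma^{L^2}e^{CL})\big].\qquad∎
$$

### C. The three-spin correlation

*Proof of Theorem 1.* For a function $A$ of the corner spins of the first face, define the analytic function

$$
\langle A\rangle_z=\kappa(z)^{-L}\sum_{s,s'}\Psi(s')\,T(z)_{s',s}\,A\,\Psi(s).
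$$

At $z=u$ the entries of $T$ are positive, so inserting $A$ multiplies the norm by at most $\max|A|$. Lemma 3 then shows that $\langle A\rangle_u$ is the cylinder average of $A$, up to $O(r^L)$. Together with (19) and its transpose, this gives

$$
\langle\sigma_i\rangle_z=M_L+O(r^L)\quad\text{throughout }\Sigma.
$$

Put $y(z)=\langle\sigma_4\sigma_1\sigma_2\rangle_z$. It has period $2iI$. The symmetries of $\Psi$ give

$$
\langle\sigma_2\sigma_3\sigma_4\rangle_z=y(z),\qquad
\langle\sigma_1\sigma_2\sigma_3\rangle_z=\langle\sigma_3\sigma_4\sigma_1\rangle_z=y(\lambda-z).
$$

Now let $v$ be imaginary, and write $[G]_v=\kappa(v)^{-L}\Psi^{\mathsf T}T^G(v)\Psi$. Take the expectation of (18) in $\Psi$. Using (19) and the norm bound after (16), we obtain

$$
[G]_v=[G]_{-v}+O(r^L).\tag{23}
$$

We apply (23) to two operators. For $G=Z_0Z_1Z_2$ we have $[G]_v=y(v)$, so

$$
y(v)-y(-v)=O(r^L).\tag{24}
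$$

For $G=\frac12(Z_0+Z_2)X_1$, the insertion multiplies the face weight by $\frac12(\sigma_2+\sigma_4)$ and exchanges $b$ with $c$. Hence, with $b=\operatorname{snh}v$,

$$
\begin{aligned}
2bc\,[G]_v&=\Big\langle\tfrac12(\sigma_2+\sigma_4)\big[c^2+b^2-(c^2-b^2)\sigma_1\sigma_3\big]\Big\rangle_v\\
&=(c^2+b^2)M_L-(c^2-b^2)\,y(\lambda-v)+O(r^L).
\end{aligned}
$$

Since $b$ is odd in $v$, (23) gives

$$
y(\lambda+v)+y(\lambda-v)=2M_L\Phi(v)+O(r^L),\qquad
\Phi(v)=\frac{\operatorname{snh}^2\lambda+\operatorname{snh}^2v}{\operatorname{snh}^2\lambda-\operatorname{snh}^2v}.\tag{25}
$$

It remains to solve (24) and (25). The function $\Phi$ is even and elliptic, with periods $2I'$ and $2iI$. Its poles at $\pm\lambda$ have residues $\mp\operatorname{snh}\lambda/\operatorname{snh}'\lambda$. Integrate $\Phi(v)e^{-n\pi v/I}$ around the rectangle $0\le\mathrm{Re}\,v\le2I'$, $|\mathrm{Im}\,v|\le I$. With $q=e^{-\pi I'/I}$, the $n$th Fourier coefficient on the imaginary axis, for $n\ge1$, is

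$$
\frac{\pi\operatorname{snh}\lambda}{I\operatorname{snh}'\lambda}\;
\frac{e^{-n\pi\lambda/I}-q^{2n}e^{n\pi\lambda/I}}{1-q^{2n}}=\Phi_n.
$$

Since $\Phi(0)=1$, the constant term is $\Phi_0=1-2\sum_{n\ge1}\Phi_n$. The function $t$ in (8) is therefore even and satisfies $t(\lambda+v)+t(\lambda-v)=2\Phi(v)$.

Write $y(z)-M_Lt(z)=\sum_{n\in\mathbb Z}\Delta_ne^{n\pi z/I}$ in $\Sigma$. By (24) and (25), uniformly in $n$,

$$
\Delta_n-\Delta_{-n}=O(r^L),\qquad
\Delta_ne^{n\pi\lambda/I}+\Delta_{-n}e^{-n\pi\lambda/I}=O(r^L).
$$

For $n\ge0$ these give $\Delta_n=O(r^Le^{-n\pi\lambda/I})$ and $\Delta_{-n}=O(r^L)$. Summing the series at $z=u\in(0,\lambda)$ gives $y(u)=M_Lt(u)+O(r^L)$. The same holds at $\lambda-u$. ∎

### D. Isotropic systems

Take $K_i=K_0>0$, $K=K'$ and $Q=0$, and normalise $f(0)=1$. Then (4) reduces to the single condition $e^{-4K}=f(4K_0)$, which is the surface studied in [7–9]. The weights are

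$$
c=\sqrt{f(4K_0)},\qquad a=b=f(2K_0),\qquad d=1.
$$

The ordered regime already occurs for spin 1. For example, if $p(1)=1/(2\cosh2K_0)$, then $a<2$ while $c\to\infty$ as $K_0\to\infty$.

Here $u=\lambda/2$. In the limit $L\to\infty$, the ferromagnetic state has

$$
\langle\tau\rangle=\frac{\langle\sigma\rangle}2\big[(1+t)\,g(4K_0)+2(1-t)\,g(2K_0)\big],\qquad t=t(\lambda/2).\tag{26}
$$

In the antiferromagnetic state at the same couplings, (10) gives $\langle\tau\rangle=0$. Thus (26) is also the difference in $\langle\tau\rangle$ between the two coexisting phases.

### E. Anisotropic systems

Mellor and Hibberd [5] stressed that a formula for $\langle\tau\rangle$ must be invariant under rotation of the lattice. A quarter turn exchanges $t$ with $\tilde t$ and $g_5+g_6$ with $g_7+g_8$, and it reverses the sign of $g_2$. So (10) is invariant.

In the antiferromagnetic and metamagnetic phases, the corner pattern on half of the faces is the negative of that on the other half. Formula (10) then gives a staggered $\tau$ magnetisation, whose lattice average is zero.

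We also have $-1<t(u)<1$. The upper bound is clear from (8). For the lower bound, $t(u)>\Phi_0$, and $\Phi>-1$ on the imaginary axis. Suppose that all $\eta_iK_i>0$. Since $g$ is odd and increasing, the four combinations of the $g_j$ in (10) are positive, and so is the whole bracket.

At the critical surface $c=a+b+d$ we have $k\to1$, $I\to\infty$, $I'\to\pi/2$ and $\operatorname{snh}\to\tan$. The series (8) is a Riemann sum with an exponentially decaying summand, and its limit is

$$
t(u)=1-\sin2\lambda\int_0^\infty\frac{\sinh[(\pi/2-\lambda)x]}{\sinh(\pi x/2)}\left(1-\frac{\cosh ux}{\cosh\lambda x}\right)dx,\qquad\tan^2\lambda=\frac{cd}{ab}.\tag{27}
$$

Equations (10) and (27) give the exact ratio of the two critical amplitudes, which is positive when all $\eta_iK_i>0$. Both sublattices then have the same critical exponent. According to (7) it is $\pi/(32\lambda)$ [10], which varies continuously with the couplings.

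Two limits provide independent checks.

i) When $cd=ab$, the $\sigma$ spins form two independent square-lattice Ising models, and $t$ must be their nearest-neighbour correlation. At the isotropic critical point, $\lambda=\pi/4$ and $u=\pi/8$. Equation (27) gives
$$
t=1-\frac2\pi\Big(\frac\pi2-\frac{\pi\sqrt2}{4}\Big)=\frac1{\sqrt2},
$$
which is Onsager's value.

ii) Along the low-temperature path, with $u/\lambda$ fixed, (8) gives $1-t\sim4a^2b^2/c^4$. This is the contribution from reversing one of the two outer spins of the triple.

## IV. Conclusion

We have determined the three-spin correlation of the zero-field eight-vertex model relative to its magnetisation, throughout the ordered regime. This gives the centre-spin magnetisation (10) of the anisotropic Union Jack model on the solvable surface (4). The result holds for every spin size, crystal field and four-spin coupling, and in all the ordered phases. It is the counterpart, for interacting fermions, of the relation between $\langle\tau\rangle$ and $\langle\sigma\rangle$ studied in [3–6].

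What we have proved is the relation between the two sublattices. The absolute value of $\langle\tau\rangle$ and its critical exponent also use the Barber–Baxter formula (7), which we have quoted and not reproved. The mixed-spin model remains unsolved away from (4). Further work could apply (23) to insertions on several faces, to see whether longer odd correlations are also explicit multiples of $M$.
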